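\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\Pone}{\ensuremath{\mathcal{P}_1}}
\newcommand{\Ptwo}{\ensuremath{\mathcal{P}_2}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\DirFWP}{\mathsf{DirFixWP}}
\newcommand{\FWP}{\mathsf{FixWP}}
\newcommand{\DirBWP}{\mathsf{DirBndWP}}
\newcommand{\BWP}{\mathsf{BndWP}}
\newcommand{\Open}{\mathsf{Open}}
\newcommand{\good}{\mathsf{good}}
\newcommand{\bad}{\mathsf{bad}}
\newcommand{\bigO}{\mathcal{O}}

\title{Window parity games: a short proof of tractability\\ by ordering the vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Window parity objectives strengthen the parity condition with a time bound $\lambda$. Bruy\`ere, Hautem and Randour proved that the resulting games are $\sf P$-complete, however large $\lambda$ is, and gave time and memory bounds. For large $\lambda$, their proof passes through parity-response objectives and imports the theory of finitary parity games. We replace this route by one greedy procedure that lists the vertices. The first player wins by moving toward the head of the list, and the second player wins from every vertex at which the procedure gets stuck. We recover all the bounds of the theorem, citing only results on safety and co-B\"uchi games. The same argument lowers the window size at which the winning set stabilizes from $\frac{d}{2}\cdot|V|$ to the optimal value $|V|$.
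\end{abstract}

\section{Introduction}

\paragraph{\bf Parity games and time bounds.} In a parity game, two players $\Pone$ and $\Ptwo$ build an infinite path in a graph $(V,E)$ whose vertices carry priorities in $\{0,\ldots,d\}$, and $\Pone$ wants the least recurring priority to be even. This condition tolerates arbitrarily long waits between an odd priority and a smaller even one. \textit{Window parity} objectives~\cite{BHR16} limit the wait. A window opens at each position of the play, and its minimum priority must become even within $\lambda$ vertices. The \textit{direct} variant asks this of all windows, and the \textit{undirect} variant of all but finitely many.

\paragraph{\bf The theorem.} The central result of Bruy\`ere, Hautem and Randour~\cite[Section~4.2, Theorem~14]{BHR16} is that these games are $\sf P$-complete when $\lambda$ is part of the input. It comes with explicit running times and with upper and lower bounds on memory. It separates windows from the \textit{parity-response} approach, where each odd priority has its own deadline and the problem is $\sf PSPACE$-complete~\cite{WZ16}. A product with a small automaton solves window parity games in time polynomial in the graph and in the \textit{value} of $\lambda$. The difficulty of the theorem thus lies in large windows.

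\begin{table}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c||c|c|c|}
\hline
~window size~ & ~variant~ & time & ~$\Pone$ memory~ & ~$\Ptwo$ memory~ \\
\hline\hline
$\lambda\geq|V|$ & direct & $\bigO(|V|\cdot|E|)$ & memoryless & $\frac{d}{2}+1$ \\
$\lambda\geq|V|$ & ~undirect~ & $\bigO(|V|^2\cdot|E|)$ & memoryless & $d\cdot\lambda$ \\
\hline
any $\lambda$ & direct & ~$\bigO((|V|+|E|)\cdot d\cdot\lambda)$~ & $d\cdot\lambda$ & $d\cdot\lambda$ \\
any $\lambda$ & undirect & $\bigO(|V|^2\cdot d^2\cdot\lambda^2)$ & $d\cdot\lambda$ & $d\cdot\lambda$ \\
\hline
\end{tabular}
\medskip
\caption{Upper bounds of Theorem~\ref{thm:main}. In~\cite{BHR16}, the large-window regime starts at $\lambda=\frac{d}{2}\cdot|V|$.}
\label{table:overview}
\end{table}

\paragraph{\bf Our contributions.} We give a short proof of the whole theorem (Theorem~\ref{thm:main} and Table~\ref{table:overview}).
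\begin{enumerate}
\item Large windows are handled by one lemma about a three-rule procedure (Lemma~\ref{lem:list}). The list it builds is at once a memoryless strategy and a bound on the length of windows.
\item This bound is $|V|$ instead of $\frac{d}{2}\cdot|V|$, and it is optimal (Remark~\ref{rem:tight}).
\item The memory lower bounds come from games of linear size (Examples~\ref{ex:one}--\ref{ex:three}), where the families used in~\cite{BHR16} are quadratic.
\end{enumerate}
One clause of the original statement, on infinite memory, holds only for strategies that must win for all $\lambda$ at once. We prove it in that form and explain why in Remark~\ref{rem:infinite}.

\paragraph{\bf Comparison.} The existing proof for large windows has several layers. Window parity is compared with parity-response by a chaining argument that loses a factor $\frac{d}{2}$~\cite{BHR16}. The algorithms, the memoryless strategies and the bound on response times are then quoted from the theory of finitary parity games~\cite{CHH09,Horn07}. There, finitary parity games are solved through a sequence of bounded parity subgames, and those through a sequence of weak parity subgames, which are solvable in linear time~\cite{Cha08}. The memory bounds for $\Ptwo$ in the direct case are quoted from~\cite{FZ14}. We use none of these results. Our procedure works in the original graph and solves no subgame.

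Several ideas are nevertheless inherited. Our first two rules are $\Pone$'s half of the classical algorithm for weak parity games (see~\cite{Cha08}). Restarting after discarding losing vertices, and iterating a direct objective to solve an undirect one, both appear in~\cite{Horn07,CHH09,CDRR15}. What shortens the proof is the observation that the order in which vertices are listed already closes every window, so that no property of the intermediate objectives is needed. For small windows we keep the product of~\cite{BHR16} (Lemma~\ref{lem:blocks}). Its counter-free version plays the role of the open-request memory of~\cite{FZ14}.

\paragraph{\bf Other related work.} Windows originate in mean-payoff games~\cite{CDRR15}. Window parity objectives have also been studied in timed games~\cite{MRS22} and in Markov decision processes~\cite{BDOR20}. The latter paper mentions the threshold $|V|$ when summarizing~\cite{BHR16}, where the threshold proved is $\frac{d}{2}\cdot|V|$. We do not revisit the multi-dimension games of~\cite{BHR16}.

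\paragraph{\bf Outline.} Section~\ref{sec:prelim} fixes notation and states the results we cite. Section~\ref{sec:objectives} defines the objectives and recognizes them with automata. Section~\ref{sec:solving} contains the listing procedure, the theorem and the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\bf Game structures.} A \emph{game structure} $G=(V_1,V_2,E)$ is a finite directed graph on $V=V_1\uplus V_2$ in which every vertex has a successor. In particular $|V|\leq|E|$. At a vertex of $V_i$, player $\mathcal{P}_i$ picks the next vertex. A \emph{play} is an infinite path $\pi=\pi[0]\pi[1]\ldots$, and $\pi[j,k]$ stands for $\pi[j]\ldots\pi[k]$. We fix a \emph{priority function} $p\colon V\to\{0,\ldots,d\}$ with $d$ even and $2\leq d\leq|V|+1$ (for $d=0$ all our games are trivial). For $X\subseteq V$, let
\[
\Pre(X)=\{v\in V_1\mid\text{some successor of $v$ is in $X$}\}\cup\{v\in V_2\mid\text{all successors of $v$ are in $X$}\}.
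\]
From a vertex of $\Pre(X)$, $\Pone$ can force the next vertex to be in $X$. From any other vertex, $\Ptwo$ can force it to be outside $X$.

\paragraph{\bf Strategies and objectives.} A \emph{strategy} of $\mathcal{P}_i$ selects a successor for each finite path ending in $V_i$. It has \emph{memory} $m$ if its choice depends only on the current vertex and on the state that a deterministic $m$-state automaton reaches on the previous vertices. It is \emph{memoryless} if $m=1$. An \emph{objective} $\Omega$ is a set of plays. Player $\Pone$ (resp.~$\Ptwo$) \emph{wins} from $v$ if he has a strategy under which all plays from $v$ are in $\Omega$ (resp.~outside $\Omega$). The \emph{winning set} consists of the vertices from which $\Pone$ wins.

\paragraph{\bf Classical objectives.} A \emph{safety} (resp.~\emph{co-B\"uchi}) objective asks that a given set of vertices be visited never (resp.~finitely often). In both cases, from each vertex one of the players wins with a memoryless strategy~\cite{GTW02}. Safety games are $\sf P$-complete and solvable in $\bigO(|V|+|E|)$ time~\cite{Beeri80,Imm81}. Co-B\"uchi games are solvable in $\bigO(|V|^2)$ time~\cite{CH14}. We need this last bound only for the last running time of Table~\ref{table:overview}, which contains it as the case $\lambda=1$, $d=2$.

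\section{Window parity objectives}\label{sec:objectives}

\subsection{Fixed and bounded variants}

In a play $\pi$, a position $k\geq j$ \emph{closes the window at position $j$} if $p(\pi[k])$ is even and is the minimum priority of $\pi[j,k]$. The window is \emph{$\lambda$-good} if some $k<j+\lambda$ closes it, and \emph{$\lambda$-bad} otherwise. A vertex of even priority closes its own window.

\begin{definition}[\cite{BHR16}]
For $\lambda\geq1$, the objective $\DirFWP(\lambda,p)$ (resp.~$\FWP(\lambda,p)$) consists of the plays with no (resp.~finitely many) $\lambda$-bad windows. The \emph{bounded} objective $\DirBWP(p)$ (resp.~$\BWP(p)$) is its union over all $\lambda$.
\end{definition}

The fixed objectives grow with $\lambda$. All four objectives imply the parity condition, since a late enough window starting with the least recurring priority can be closed only if that priority is even. We write $\Open$ for the set of plays in which some window is never closed. It is disjoint from $\DirBWP(p)$, and it contains every play that has a suffix in $\Open$.

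\subsection{Cutting plays into blocks}

Many windows may be open at the same time, but it is enough to watch one of them.

\begin{lemma}\label{lem:blocks}
There are deterministic automata reading plays, with the following properties.
\begin{enumerate}
\item The first has at most $d\cdot\lambda$ states. A play is in $\DirFWP(\lambda,p)$ (resp.~$\FWP(\lambda,p)$) if and only if its run visits a state $\bad$ never (resp.~finitely often).
\item The second has $\frac{d}{2}+1$ states. A play is in $\Open$ if and only if its run visits a state $\good$ finitely often.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the play into blocks from left to right. End a block as soon as its minimum priority is even (a good block) or, failing that, when it has $\lambda$ vertices (a bad block). The last vertex of a good block carries its minimum, so it closes every window that starts in the block. The first window of a bad block is $\lambda$-bad. Hence the bad blocks are exactly those in which a $\lambda$-bad window starts. The first automaton stores the odd minimum and the length of the unfinished block, and enters $\good$ (the initial state) or $\bad$ when a block ends. It has $\frac{d}{2}(\lambda-1)+2\leq d\cdot\lambda$ states.

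For the second automaton, drop the length limit, the length counter and the state $\bad$. If there are infinitely many blocks, every window is closed. Otherwise the last block is infinite and its first window is never closed.\qed
\end{proof}

The \emph{product} of $G$ with an automaton having states $Q$ and transition function $\delta$ has vertices $V\times Q$, owned according to their first component, and edges $(v,q)\to(v',\delta(q,v))$ for $(v,v')\in E$. Its plays from $(v_0,\good)$ are the plays of $G$ from $v_0$, annotated with their runs. A memoryless strategy in the product is a strategy with memory $|Q|$ in $G$.

\section{Solving window parity games}\label{sec:solving}

\subsection{Ordering the vertices}

We look for a list of vertices, some of them \emph{marked}, with two properties. From an unmarked vertex, $\Pone$ can force a move to an earlier one. A marked vertex has an even priority, and no later vertex has a smaller priority. Moving toward the head of such a list closes every window at the first marked vertex.

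We build the list greedily, and discard a vertex whenever we are stuck. The procedure takes a set $T\subseteq V$ of vertices regarded as already won; for the direct variant, $T$ will be empty. It maintains a set $W$ and a list $L$ with $T\subseteq L\subseteq W$.

\begin{quote}
Start with $W=V$ and $L=T$, in any order. While $L\neq W$, let $v$ be a vertex of least priority in $W\setminus L$, and apply the first applicable rule.
\begin{description}
\item[(R1)] If some $u\in W\setminus L$ is in $\Pre(L)$, append $u$ to $L$.
\item[(R2)] If $p(v)$ is even and $v\in\Pre(W)$, append $v$ to $L$ and mark it.
\item[(R3)] Delete $v$ from $W$, reset $L$ to $T$, and erase all marks.
\end{description}
\end{quote}
Let $W(T)\supseteq T$ be the final value of $W$.

\begin{lemma}\label{lem:list}
The procedure runs in $\bigO(|V|\cdot|E|)$ time, and the following hold.
\begin{enumerate}
\item $\Pone$ has a memoryless strategy under which each vertex of $W(T)\setminus T$ is followed by a vertex of $W(T)$, and each play staying in $W(T)\setminus T$ has only $|V|$-good windows.
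\item From each vertex outside $W(T)$, $\Ptwo$ can force a play of $\Open$ that never visits $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ For Item~1, consider the final list, which was built with $W=W(T)$. By (R1) and (R2), $\Pone$ can fix his moves in $W\setminus T$ so that an unmarked vertex is always followed by an earlier vertex of the list, and a marked one by a vertex of $W$. Let $\pi$ be a resulting play that stays in $W\setminus T$, and let $j$ be a position. From $j$ on, $\pi$ moves strictly toward the head of the list until it meets a marked vertex, so it first meets one at some position $k<j+|V|$. When (R2) selected $\pi[k]$, all vertices of $\pi[j,k]$ were still in $W\setminus L$. Hence $p(\pi[k])$ is even and is the minimum priority of $\pi[j,k]$.

\medskip
$(b)$ We prove Item~2 by induction on the order of deletions. Consider $W$ and $L$ just before $v$ is deleted, and start the play at $v$. If the play leaves $W$ without having visited $T$, it reaches a vertex deleted earlier and $\Ptwo$ succeeds by induction. If $v\notin\Pre(W)$, he forces this in one step. Otherwise $p(v)$ is odd, because (R2) does not apply. Since (R1) does not apply either, no vertex of $W\setminus L$ is in $\Pre(L)$, so $\Ptwo$ can avoid $L\supseteq T$ for as long as the play stays in $W$. If it stays in $W$ forever, it sees no priority smaller than $p(v)$, and its first window is never closed.

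\medskip
$(c)$ There are at most $|V|$ resets, and each list is built in $\bigO(|E|)$ time. Indeed, once the vertices are sorted by priority, $v$ is found by a pointer that only advances between resets. Membership in $\Pre(L)$ and $\Pre(W)$ is read from the numbers of successors of each vertex in $L$ and in $W$. Appending a vertex updates the counts of its predecessors and queues those that enter $\Pre(L)$.\qed
\end{proof}

\subsection{Complexity and memory}

We can now prove the theorem. For large windows, one call to the procedure solves the direct variant, and repeated calls solve the undirect one. For small windows we use the product.

\begin{theorem}\label{thm:main}
Given a game structure $G$, a priority function $p$, an initial vertex and a window size $\lambda\geq1$ in binary, deciding the winner for $\DirFWP(\lambda,p)$ (resp.~$\FWP(\lambda,p)$) is $\sf P$-complete.
\begin{enumerate}
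\item If $\lambda\geq|V|$, the winning set equals that of $\DirBWP(p)$ (resp.~$\BWP(p)$). It can be computed in $\bigO(|V|\cdot|E|)$ (resp.~$\bigO(|V|^2\cdot|E|)$) time, and memoryless strategies suffice for $\Pone$. In the direct case, memory $\frac{d}{2}+1$ suffices for $\Ptwo$, and memory linear in $|V|$ may be necessary. In the undirect case, $\Ptwo$ may need memory $\lambda-1$, and infinite memory to win for all $\lambda$ at once.
\item For every $\lambda$, the winner can be decided in $\bigO((|V|+|E|)\cdot d\cdot\lambda)$ (resp.~$\bigO(|V|^2\cdot d^2\cdot\lambda^2)$) time, and memory $d\cdot\lambda$ suffices for both players. For $\lambda<|V|$, each player may need memory linear in $|V|$, in both variants.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ \emph{Item~1, direct variant.} Apply Lemma~\ref{lem:list} with $T=\emptyset$. From $W(\emptyset)$, $\Pone$ wins $\DirFWP(|V|,p)$ without memory. From every other vertex $\Ptwo$ forces $\Open$, so he wins even against $\DirBWP(p)$. Since $\Open$ is a co-B\"uchi objective in the product with the second automaton of Lemma~\ref{lem:blocks}, he can force it with memory $\frac{d}{2}+1$.

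\medskip
$(b)$ \emph{Item~1, undirect variant.} Let $T_0=\emptyset$ and $T_{i+1}=W(T_i)$. After at most $|V|+1$ calls we find a set $T=T_r$ with $W(T)=T$.

On each layer $T_{i+1}\setminus T_i$, let $\Pone$ play the memoryless strategy that Lemma~\ref{lem:list} gives for $T_i$. Along a play from $T$, the index of the layer never increases. Some suffix therefore stays in one layer and has only $|V|$-good windows. So $\Pone$ wins $\FWP(|V|,p)$ from $T$.

Outside $T=W(T)$, let $\Ptwo$ play in phases $n=2,3,\ldots$ In phase $n$ he follows Item~2 of Lemma~\ref{lem:list} afresh from the current vertex, until a window started in this phase has remained open for $n$ vertices. Each phase ends, and ends outside $T$. The play has infinitely many $\lambda$-bad windows for every $\lambda$, so it is not in $\BWP(p)$.

\medskip
$(c)$ \emph{Item~2.} The product with the first automaton of Lemma~\ref{lem:blocks} is a safety (resp.~co-B\"uchi) game with at most $|V|\cdot d\cdot\lambda$ vertices and $|E|\cdot d\cdot\lambda$ edges. This gives the upper bounds on time and memory.

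\medskip
$(d)$ \emph{Completeness.} Membership in $\sf P$ follows from Item~1 if $\lambda\geq|V|$, and from Item~2 otherwise. For hardness, take a safety game, turn each forbidden vertex into a sink of priority $1$, and give priority $0$ to the other vertices. For every $\lambda$, both window objectives then coincide with the safety objective.

\medskip
The lower bounds on memory are proved in Examples~\ref{ex:one}--\ref{ex:three}.\qed
\end{proof}

The first example is a compressed form of a family from~\cite{CF13} used in~\cite{BHR16}. The second is in the spirit of the lower bound of~\cite{FZ14}. The third, for $n=1$, is the usual game separating parity from its bounded variants~\cite{CHH09,BHR16}.

\begin{example}[$\Pone$, both variants]\label{ex:one}
Let $k\geq1$ and $\lambda=k+3$. Take $4k+1>\lambda$ vertices, with edges
\[
u_1\to u_2\to\cdots\to u_{2k},\qquad s\to a_i\to u_i,\qquad u_{k+i}\to b_i\to s\qquad(1\leq i\leq k).
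\]
Only the initial vertex $s$ belongs to $\Ptwo$. Set $p(a_i)=2(k-i)+1$ and $p(b_i)=2(k-i)$, and give priority $2k$ to the other vertices. A window starting at $a_i$ can be closed only at some $b_j$ with $j\geq i$, and the path $a_iu_i\ldots u_{k+j}b_j$ has $\lambda+j-i$ vertices. So $\Pone$ wins both variants by answering $a_i$ with $b_i$.

Every round passes through $u_k$, and the memory state of $\Pone$ there determines his answer. With fewer than $k$ states, some $b_i$ is thus never chosen. Let $\Ptwo$ always pick $a_i$. Any $b_j$ with $j>i$ comes too late even for the latest visit to $a_i$, so all windows starting at $a_i$ are $\lambda$-bad. Hence $\Pone$ needs memory $k$.\hfill$\triangleleft$
\end{example}

\begin{example}[$\Ptwo$, direct variant]\label{ex:two}
Let $k\geq1$, and let $\lambda\geq4$ be arbitrary. Take $3k+2$ vertices, with edges
\[
z_i\to a_i\to h\to b_i\to z_{i-1}\qquad(1\leq i\leq k)
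\]
and self-loops on $z_0$ and on each $b_i$. The initial vertex is $z_k$, and only $h$ belongs to $\Ptwo$. Set $p(z_0)=1$, $p(h)=2k$ and, for $i\geq1$, $p(z_i)=0$, $p(a_i)=2i-1$, $p(b_i)=2i$. By answering $a_i$ with $b_i$, $\Ptwo$ forces the play to end in a self-loop with a window that is never closed.

With fewer than $k$ states, he never moves to some $b_m$. Let $\Pone$ stay forever at $b_j$ if $j<m$, and leave it at once if $j>m$. Then $z_i$ and $a_i$ are visited only for $i\geq m$. A window starting at $a_i$ is closed within four vertices, by $b_j$ if $j<m$ and by $z_{j-1}$ if $j>m$. Hence $\Ptwo$ needs memory $k$, for small and large windows alike.\hfill$\triangleleft$
\end{example}

\begin{example}[$\Ptwo$, undirect variant]\label{ex:three}
Let $n\geq1$ and $\lambda\geq2$. Give $\Ptwo$ a cycle $x\to y\to z_1\to\cdots\to z_n\to x$ with a self-loop on $y$, where $p(x)=1$, $p(y)=2$ and $p(z_i)=0$. He wins by visiting $y$ exactly $\lambda-1$ times per lap.

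A winning strategy must always leave $y$. If it has memory $m$, it visits $y$ at most $m$ times in a row, since a repeated state would keep it there forever. All windows are then $(m+2)$-good, so $m\geq\lambda-1$. For $n=\lambda-1$ we have $\lambda<|V|$, and this bound is $|V|-2$. For $n=1$ we get a single game in which no finite-memory strategy wins for all large $\lambda$.\hfill$\triangleleft$
\end{example}

\begin{remark}\label{rem:infinite}
The statement in~\cite{BHR16} says that $\Ptwo$ needs infinite memory for $\FWP(\lambda,p)$ when $\lambda\geq\frac{d}{2}\cdot|V|$. For a single $\lambda$ this cannot hold, as memory $d\cdot\lambda$ always suffices. The clause is carried over from $\BWP(p)$, where $\Ptwo$ must defeat all window sizes with one strategy, and this is what Theorem~\ref{thm:main} asserts. Every other clause follows as stated, because $|V|\leq\frac{d}{2}\cdot|V|$ and Example~\ref{ex:two} applies to arbitrarily large $\lambda$.
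\end{remark}

\begin{remark}\label{rem:tight}
The threshold $|V|$ cannot be lowered. On a simple cycle with one vertex of priority $0$ and all others of priority $1$, $\Pone$ wins either variant if and only if $\lambda\geq|V|$.
\end{remark}

\end{document}
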